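\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OI}{\mathcal{I}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Very free rational curves via maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun and Smith gave a criterion, valid in every characteristic, for a general complete intersection in a projective variety $X$ to be separably rationally connected when $X$ contains a very free rational normal curve. We give a short proof of their theorem by reducing it to a statement about one line subbundle of the normal bundle. The proof does not need their hypotheses that $X$ be Cohen--Macaulay, linearly normal and defined by equations of small degree. We also recover their applications to Grassmannians, flag varieties and products of projective spaces.
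\end{abstract}

\maketitle

\section{Introduction and statement of results}

The positivity of the normal bundle of a rational curve measures how freely the curve moves, and one curve with ample normal bundle is enough to make a variety rationally connected. In this paper, we give a simple proof of a theorem of Coskun and Smith \cite{CS22} that produces such curves on complete intersections. Throughout, the ground field $\Bbbk$ is algebraically closed, its characteristic is arbitrary, and varieties are integral.

A variety $X$ is \emph{separably rationally connected} (\emph{SRC}) if it carries a family of rational curves $M\times\PP^1\to X$ whose two-point evaluation map $M\times\PP^1\times\PP^1\to X\times X$ is dominant and generically smooth. A smooth rational curve $C$ in the smooth locus of $X$ is \emph{very free} if its normal bundle $N_{C|X}$ is ample. Since bundles on $\PP^1$ split, this amounts to $H^1(N_{C|X}\otimes\OO_{\PP^1}(-2))=0$. It is also equivalent to the ampleness of $TX|_C$. A variety containing such a curve is SRC, by \cite[Theorem IV.3.7]{Kol96} applied to its smooth locus.

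Smooth Fano varieties in characteristic $0$ are SRC \cite[Theorem V.2.13]{Kol96}, and Koll\'ar asked whether the same holds in positive characteristic. Waldron and Witaszek \cite{WW26} have recently given a counterexample in characteristic $2$. On the other hand, general Fano complete intersections in $\PP^n$ are SRC by work of Zhu \cite{Zhu11}, Chen and Zhu \cite{CZ14} and Tian \cite{Tia15}. Coskun and Riedl \cite{CR19} reproved this by computing normal bundles of rational normal curves, and Coskun and Smith extended that method to other ambient varieties. For Grassmannians, they obtained the following.

\begin{theorem}[{\cite[Theorem 1.1]{CS22}}]\label{grassmannian}
A general complete intersection in $G(k,n)$ of hypersurfaces of degrees $d_1,\dots,d_c\geq 3$ with $d_1+\cdots+d_c<n$ is SRC.
\end{theorem}

Their results on flag varieties and on products of projective spaces \cite[Theorem 1.3]{CS22} are both contained in the next statement.

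\begin{theorem}\label{flags}
Let $X$ be a product of partial flag varieties, with minimal ample class $H$. Let $D_1,\dots,D_c$ be divisor classes such that every $D_i-3H$ is effective and $-K_X-\sum D_i$ is ample. Then a general complete intersection of type $(D_1,\dots,D_c)$ is SRC.
\end{theorem}

Both follow from the main technical theorem of \cite{CS22}, which we prove in the following stronger form.

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be a projective variety of dimension $m$ with hyperplane class $H$. Suppose that the smooth locus of $X$ contains a rational normal curve $C$ that is very free in $X$. Let $c\leq m-2$, and for $1\leq i\leq c$ let $D_i=d_iH+E_i$, where
\begin{enumerate}
\item $d_i\geq 3$ and $E_i$ is an effective Cartier divisor class;
\item $H^0(X,\OO(E_i))\to H^0(C,\OO(E_i)|_C)$ is surjective;
\item $(d_i-3)H+E_i$ is base point free.
\end{enumerate}
Assume that
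\[
C\cdot\Big(-K_X-\sum_{i=1}^c D_i\Big)\geq m-c+1.
\]
Then the zero scheme of a general section of $\bigoplus_{i=1}^c\OO(D_i)$ is a variety with a very free rational curve in its smooth locus. In particular, it is SRC.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.5]{CS22}, it is also assumed that $X$ is linearly normal and Cohen--Macaulay, and that its ideal is generated in some degree $k\leq\min d_i$. Without the last condition, one can for instance take cubic sections of a hypersurface of degree greater than $3$.
\end{remark}

The proof in \cite{CS22} has three stages. First, every surjection $N_{C|X}\to\bigoplus\OO(D_i)|_C$ is shown to come from a complete intersection; this uses the equations of $X$. Next, the kernel of a general surjection is shown to be ample, by an explicit matrix and an induction on $c$. Finally, the curve is deformed, after using a blowup and the Cohen--Macaulay property to obtain a flat family.

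We replace the first two stages by a single argument. Choose equations vanishing on $C$ whose differential has the largest possible rank on sections of $N_{C|X}\otimes\OO_{\PP^1}(-2)$. By linear algebra, the differential of any other choice of equations sends the kernel of this map into its image. A nonzero element of the kernel spans a line subbundle $L\subset N_{C|X}$, and differentiating cubics along $L$ alone shows that the image is everything. We therefore never have to prescribe a map on all of $N_{C|X}$, construct a map with a good kernel, or induct. In the last stage, we work only near $C$, where the family is already smooth.

The ingredients are known. The identity in Lemma \ref{cubics} is the calculation used in \cite[Theorem 2.5]{CS22} to prove a case of a theorem of Rathmann \cite[Theorem 3.1]{Rat16}; see also \cite[Theorem 3.1]{CR19}. Lemma \ref{linear} is classical \cite{Fla62}, \cite[\S II.2]{ACGH}, as is the base point free pencil trick. Related arguments about general maps of vector bundles appear in \cite[\S 2]{CR19} and \cite{CHS22}. The deformation step is the standard one, also used in \cite{CS22}. Our contribution is the reduction to the line subbundle $L$. We prove both lemmas in full, and quote only Bertini's theorem and basic deformation theory in the proof of Theorem \ref{main}.

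\subsection*{Organization of the paper}
Section \ref{sec-main} contains the proof of Theorem \ref{main}. Section \ref{sec-applications} deduces Theorems \ref{grassmannian} and \ref{flags} from it.

\section{Complete intersections containing a rational normal curve}\label{sec-main}

\subsection{Normal bundles and maximal rank}
Let $C\cong\PP^1$ be a rational normal curve of degree $e\leq n$ in the smooth locus of a projective variety $X\subset\PP^n$. Integer twists on $C$ refer to $\OO_{\PP^1}(1)$, so that $\OO(H)|_C=\OO(e)$. Let $R_a=H^0(C,\OO(a))$ be the space of forms of degree $a$ in $s,t$. A product of vector spaces denotes the span of the products of their elements. Thus $R_aR_b=R_{a+b}$ for $a,b\geq 0$.

A section $\tau$ of $\OO_X(D)$ vanishing on $C$ has a differential $d\tau\colon N_{C|X}\to\OO(D)|_C$, namely its class modulo $\OI_{C|X}^2$. It satisfies $d(h\tau)=h|_C\,d\tau$. Theorem \ref{main} will follow from the case $j=2$ of the next result.

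\begin{theorem}\label{maxrank}
For $1\leq i\leq c$, let $B_i$ be a Cartier divisor class on $X$ such that $B_i\cdot C\geq 0$ and $H^0(X,\OO(B_i))\to H^0(C,\OO(B_i)|_C)$ is surjective. Set $D_i=3H+B_i$ and $b_i=D_i\cdot C$, and let $j\geq 2$. Then for general $\sigma\in\bigoplus_i H^0(\OI_{C|X}(D_i))$, the map
\[
\Phi_\sigma\colon H^0(N_{C|X}(-j))\longrightarrow\bigoplus_{i=1}^c R_{b_i-j}
\]
induced by $d\sigma$ is injective or surjective.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{linear}
Let $\Lambda$ be a vector space of linear maps between two finite-dimensional vector spaces, and let $\phi\in\Lambda$ have the largest rank. Then $\psi(\ker\phi)\subset\im\phi$ for every $\psi\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose $\phi v=0$ and $\psi v\notin\im\phi$. Let $\phi v_1,\dots,\phi v_r$ be a basis of $\im\phi$. The vectors
\[
(\phi+\epsilon\psi)v_1,\ \dots,\ (\phi+\epsilon\psi)v_r,\ \psi v
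\]
are independent for $\epsilon=0$, hence for some $\epsilon\neq 0$. Since $\psi v=(\phi+\epsilon\psi)(v/\epsilon)$, the map $\phi+\epsilon\psi$ has rank greater than $r$, a contradiction.
\end{proof}

\begin{lemma}\label{cubics}
The bundle $N^*_{C|\PP^n}(e+2)$ is generated by a space $W$ of global sections such that every element of $R_{2e-2}W$ is the differential of a cubic form vanishing on $C$.
\end{lemma}

\begin{proof}
Choose coordinates in which $C$ is given by $x_i=s^{e-i}t^i$ for $i\leq e$ and $x_r=0$ for $r>e$. The Euler sequence makes $N^*_{C|\PP^n}(e)$ a subbundle of rank $n-1$ of the trivial bundle with basis $dx_0,\dots,dx_n$. For $0\leq i,p\leq e-1$, put
\[
u_i=s^{e-1-i}t^i,\qquad \theta_i=t\,dx_i-s\,dx_{i+1},\qquad Q_{i,p}=x_ix_{p+1}-x_{i+1}x_p.
\]
On $C$ we have $x_i=su_i$ and $x_{i+1}=tu_i$. So $Q_{i,p}$ vanishes on $C$ and $dQ_{i,p}=u_p\theta_i-u_i\theta_p$. For $i\leq e-2$ and $0\leq q\leq e-1$, the relation $tu_i=su_{i+1}$ gives
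\[
d(x_{q+1}Q_{i,p}-x_qQ_{i+1,p})=u_q(t\,dQ_{i,p}-s\,dQ_{i+1,p})=u_pu_q\,\omega_i,
\]
where
\[
\omega_i=t\theta_i-s\theta_{i+1}=t^2dx_i-2st\,dx_{i+1}+s^2dx_{i+2}.
\]
In particular, $\omega_i$ lies in $N^*_{C|\PP^n}(e+2)$ generically, and hence everywhere.

Let $W$ be spanned by $\omega_0,\dots,\omega_{e-2}$ and the spaces $R_2\,dx_r$ for $r>e$. The $n-1$ covectors $\omega_i$, $dx_r$ are independent at every point: look at the last term of each $\omega_i$ if $s\neq0$, and at the first if $t\neq 0$. So $W$ generates the bundle. The products $u_pu_q$ span $R_{2e-2}$, so $R_{2e-2}\,\omega_i$ consists of differentials of cubics. The same holds for $R_{2e}\,dx_r$, since $d(Gx_r)=G|_C\,dx_r$ for every quadric $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxrank}]
The map $\Phi_\sigma$ depends linearly on $\sigma$, and its rank is largest for general $\sigma$. Fix such a $\sigma$, and suppose that $\Phi_\sigma$ kills a nonzero section $v\colon\OO(j)\to N_{C|X}$. Let $L\cong\OO(\ell)$ be the saturation of the image of $v$, so that $\ell\geq j$. Then $d\sigma$ vanishes on $L$, and therefore
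\[
R_{\ell-j}=H^0(L(-j))\subset\ker\Phi_\sigma.
\]

Since $X$ is smooth along $C$, the line bundle $L$ is also a subbundle of $N_{C|\PP^n}$. The elements of $W$ thus restrict on $L$ to forms of degree $a=e+2-\ell$ with no common zero. In particular $0\leq a\leq e$, and two general such forms $f,g$ have no common zero. As $H^1(\OO(2e-2-a))=0$, the sequence
\[
0\longrightarrow\OO(2e-2-a)\longrightarrow\OO(2e-2)^{\oplus 2}\xrightarrow{(f,g)}\OO(3e-\ell)\longrightarrow 0
\]
shows that $fR_{2e-2}+gR_{2e-2}=R_{3e-\ell}$. By Lemma \ref{cubics}, every element of $R_{3e-\ell}$ is then $dF|_L$ for some cubic $F$ vanishing on $C$.

Fix $i$. Given such a cubic $F$ and $h\in H^0(X,\OO(B_i))$, let $\tau$ be the tuple with $hF$ in the $i$th place and $0$ elsewhere. For $w\in H^0(L(-j))$, the vector $\Phi_\tau(w)$ has $h|_C\cdot dF|_L\cdot w$ in the $i$th place and $0$ elsewhere. It lies in $\im\Phi_\sigma$ by Lemma \ref{linear}. As $h$, $F$ and $w$ vary, these vectors span
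\[
R_{b_i-3e}\,R_{3e-\ell}\,R_{\ell-j}=R_{b_i-j},
\]
all three degrees on the left being nonnegative. This holds for every $i$, so $\Phi_\sigma$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to count dimensions and deform the curve.

\begin{proof}[Proof of Theorem \ref{main}]
The deformations of the very free curve $C$ sweep out a dense subset of $X$ \cite[\S II.3]{Kol96}, so $E_i\cdot C\geq 0$. By (2), the sections of $B_i=(d_i-3)H+E_i$ restrict onto $R_{(d_i-3)e}R_{E_i\cdot C}=R_{B_i\cdot C}$. Hence Theorem \ref{maxrank} applies. Take $j=2$ and $\sigma$ general. The bundle $N_{C|X}$ has rank $m-1$ and degree $-K_X\cdot C-2$, and $H^1(N_{C|X}(-2))=0$. By Riemann--Roch and the numerical hypothesis,
\[
h^0(N_{C|X}(-2))=-K_X\cdot C-m-1\ \geq\ \sum_{i}(b_i-1)=\sum_i\dim R_{b_i-2}.
\]
So $\Phi_\sigma$ is surjective. Each $\OO(b_i-2)$ is globally generated, so $d\sigma$ is surjective as a map of bundles. Thus the zero scheme $Y_\sigma$ of $\sigma$ is smooth of codimension $c$ along $C$, and we have an exact sequence
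\[
0\longrightarrow N_{C|Y_\sigma}(-2)\longrightarrow N_{C|X}(-2)\xrightarrow{\ d\sigma\ }\bigoplus_i\OO(b_i-2)\longrightarrow 0.
\]
Taking cohomology gives $H^1(N_{C|Y_\sigma}(-2))=0$. That is, $C$ is very free in $Y_\sigma$.

Now let $P=\bigoplus_iH^0(X,\OO(D_i))$, and let $U$ be the open subset of the universal zero scheme in $X\times P$ on which the projection to $P$ is smooth. By the Jacobian criterion, $U$ contains $C\times\{\sigma\}$. The obstruction space $H^1(TY_\sigma|_C)$ vanishes, so $\Hom_P(\PP^1_P,U)\to P$ is smooth at the inclusion of $C$ (see \cite[Theorem II.1.7 and the proof of Theorem IV.3.11]{Kol96}). Being an embedding with ample restricted tangent bundle is an open condition, and smooth morphisms are open. Hence the zero scheme $Y$ of a general element of $P$ has a very free rational curve in its smooth locus.

Finally, each $D_i=3H+B_i$ is very ample by (3). In any characteristic, a general hyperplane section of a projective variety of dimension at least $2$ is integral \cite[Th\'eor\`eme 6.3]{Jou83}. Applying this $c$ times shows that $Y$ is a variety, and so it is SRC.
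\end{proof}

\begin{remark}
In the setting of Theorem \ref{main}, the other values of $j$ compute the normal bundle. For general $\sigma$ and all $j\geq2$, Theorem \ref{maxrank} gives
\[
h^0(N_{C|Y_\sigma}(-j))=\max\Big(0,\ h^0(N_{C|X}(-j))-\sum_i\dim R_{b_i-j}\Big).
\]
Since $N_{C|Y_\sigma}$ is ample of rank $m-c-1$, these numbers determine its splitting type.

If in addition each $\OI_{X|\PP^n}(d_iH)$ is globally generated, then every map $N_{C|X}\to\bigoplus\OO(b_i)$ has the form $d\sigma$, as in \cite[Theorem 2.1]{CS22}. We did not need this, but the argument given there is quickly recalled. The frame $\omega_i,dx_r$ shows that $R_{b_i-3e}R_{2e-2}W=H^0(N^*_{C|\PP^n}(b_i))$. This space surjects onto $H^0(N^*_{C|X}(b_i))$, because $N^*_{X|\PP^n}|_C(b_i)$ is globally generated and so has no $H^1$.
\end{remark}

\section{Applications to flag varieties}\label{sec-applications}

In this section, $X$ is a product of partial flag varieties, of dimension $m\geq 1$. Recording the nonzero proper members of each flag embeds $X$ in a product of Grassmannians $\prod_\nu G(k_\nu,n_\nu)$. Let $H_\nu$ be the pullbacks of the Pl\"ucker classes. Recall that they form a basis of $\operatorname{Pic}X$, and that a class is effective (respectively, ample) exactly when its coefficients are nonnegative (respectively, positive) \cite[Part II]{Jan03}. We embed $X$ by the Pl\"ucker and Segre maps, with hyperplane class $H=\sum H_\nu$.

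To use Theorem \ref{main}, we need a suitable curve on $X$. We take an orbit of a one-parameter subgroup, a familiar source of rational curves on flag varieties (compare \cite{dJHS11}).

\begin{lemma}\label{orbit}
The variety $X$ contains a very free rational normal curve $C$ of degree $e\geq m$ such that $H^0(X,\OO(H_\nu))\to H^0(C,\OO(H_\nu)|_C)$ is surjective for every $\nu$.
\end{lemma}

\begin{proof}
First let $X$ be a single variety of flags in $\Bbbk^n$. Choose a flag $x$ none of whose Pl\"ucker coordinates vanish, and extend $t\mapsto\operatorname{diag}(t,t^2,\dots,t^n)\,x$ to a morphism $f\colon\PP^1\to X$. On the $k$-dimensional member of $f(t)$, the Pl\"ucker coordinate indexed by $I$ is a nonzero multiple of $t^{\sum_{i\in I}i}$. These exponents run through $k(n-k)+1$ consecutive integers. After removing the lowest power of $t$ and homogenizing, the coordinates therefore span $R_{k(n-k)}$.

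The extreme exponents occur only for $I=\{1,\dots,k\}$ and $I=\{n-k+1,\dots,n\}$. So $f(0)$ is the standard flag and $f(\infty)$ is the opposite one. The vector fields coming from $\mathfrak{gl}_n$ generate $TX$. The upper triangular ones vanish at $f(0)$. They also span $T_{f(\infty)}X$, since the lower triangular ones vanish there. Hence $f^*TX(-1)$ is generated at $\infty$ by global sections. It thus has no negative summand, and $f^*TX$ is ample.

In general, let $f$ be the map whose components are the maps just constructed. Then $f^*TX$ is ample, and the sections of $H_\nu$ pull back onto $R_{k_\nu(n_\nu-k_\nu)}$. The products of Pl\"ucker coordinates span $R_e$, where $e=\sum k_\nu(n_\nu-k_\nu)$, so $f$ embeds $\PP^1$ as a rational normal curve of degree $e$. Finally, $e=\dim\prod G(k_\nu,n_\nu)\geq m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{grassmannian} and \ref{flags}]
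Let $C$ be the curve of Lemma \ref{orbit}. It shows that $X$ is SRC, so we may assume $c\geq 1$. Each $E_i=D_i-3H$ is a nonnegative combination of the $H_\nu$. It is therefore base point free, and its sections restrict onto $R_{E_i\cdot C}$. Since $-K_X-\sum D_i$ is ample,
\[
C\cdot\Big(-K_X-\sum D_i\Big)\geq C\cdot H=e\geq m-c+1.
\]
It remains to check that $c\leq m-2$. By Lemma \ref{cubics}, the summands of $N_{C|X}$ have degree at most $e+2$, so
\[
(3c+1)e\leq -K_X\cdot C\leq (m-1)(e+2)+2\leq (m+1)e.
\]
Thus $m\geq 3c\geq c+2$, and Theorem \ref{main} yields Theorem \ref{flags}. Theorem \ref{grassmannian} is the case $X=G(k,n)$, where $-K_X=nH$.
\end{proof}

\end{document}
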